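# Control of a superconducting qubit below the shot-noise limit using a linear photonic link

Claude

*Autonomous unpublished manuscript*

**Photonic links remove almost all of the passive heat load of qubit wiring, but the light that carries each gate is absorbed in the cryostat [1]. This light cannot simply be turned down. With $N$ photoelectrons per gate, shot noise causes an error of order $1/N$, a trade-off that has been regarded as fundamental for laser light and linear detection [2]. Here we show theoretically that a passive linear filter overcomes it. Each gate is sent as a single optical flash, and the filter turns the photocurrent impulse into a composite microwave pulse. All segments of this pulse inherit the same fluctuation in photon number, which then cancels to first order. We prove that the error falls as $1/N^2$, apart from a small term set by detector timing jitter. We also prove a lower bound with the same scaling and the same leading jitter coefficient. For a 10 kΩ receiver with 3 ps of jitter driving a two-level qubit, an explicit circuit reaches a link-induced error of $10^{-5}$ with 1,650 photoelectrons. This is 100 times fewer than with sinusoidal modulation and 25 times fewer than with an ideal optical pulse train.**

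The mixing chamber of a dilution refrigerator provides about 20 µW of cooling, enough for a few thousand coaxial lines at most [3]. Lecocq *et al.* replaced such a line with a fiber and a photodiode at 20 mK, controlled and measured a transmon, and found the photocurrent to be shot-noise limited [1]. Later experiments have compared photonic and coaxial control in detail [4] and have reached single-qubit fidelities above 99.9% with photodiodes at 4 K [5]. At the base stage, absorbed light remains the bottleneck [5,6]. A higher load impedance reduces the light needed per gate [1], but Multani *et al.* pointed out that the error then grows in inverse proportion [2].

For a $\pi/2$ rotation, the average gate error due to shot noise is (Methods)

$$
\epsilon_{\rm sine}\simeq\frac{\pi^2}{6N},\qquad \epsilon_{\rm train}\simeq\frac{\pi^2}{24N}, \tag{1}
$$

for full-depth sinusoidal modulation and for an ideal train of short pulses, respectively. Short pulses move nearly all of the shot noise into the amplitude of the microwave signal [7], as Nakamura *et al.* have confirmed at cryogenic temperature [8]. The remedies suggested for this remaining noise are squeezed light, saturating detectors and coherent transducers [2]. Composite pulses correct amplitude errors [9], but only if the error is correlated across the sequence [10]. They do not help when they are written onto the light, because each segment is then carried by different photons.

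We instead write the composite pulse into the impulse response of the receiver, so that every segment is produced by the same photoelectrons. The ingredients are known. Delayed copies of one laser pulse have been used to drive atomic qubits [11], resonator ring-down has served as a cryogenic microwave source [12], and we use the pulse sequence of Cummins *et al.* [9]. Our contribution is to combine them so as to cancel photodetection shot noise, and to bound the resulting error from both sides.

The receiver is a photodiode whose capacitance $C$ is resonated by an inductor at the qubit frequency $\omega$. One photoelectron displaces this resonator by an amplitude $\sqrt\beta$, where

$$
\beta=\frac{e^2}{2C\hbar\omega}=\frac{\pi Z}{h/e^2},\qquad Z=\frac{1}{\omega C}. \tag{2}
$$

A flash creates $n$ photoelectrons, Poisson distributed with mean $N$, at times $t_j$ spread by the detector jitter $\sigma$. After a passive filter with envelope response $g(t)$, the field at the qubit is

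$$
\mathcal E(t)=\sqrt\beta\,A\,g(t),\qquad A=\sum_{j=1}^{n}\mathrm e^{i\omega t_j}. \tag{3}
$$

All of the shot noise is now contained in one complex number, $A$. For small $s=\omega\sigma$, its relative amplitude fluctuates by $1/\sqrt N$ and its phase by only $s/\sqrt N$.

We choose $g(t)$ to be a three-segment $\pi/2$ rotation that is first-order insensitive to amplitude. A delay of the flash by $t_0$ turns the rotation axis by $\omega t_0$. Two such rotations and software frame changes produce any single-qubit gate [13], so one fixed filter per qubit suffices. The photodiode is dark between gates, and no cold pump, amplifier or feedback is needed.

Our first result is an upper bound on the error of this gate. With each term kept to leading order, it reads

$$
\epsilon\lesssim\frac{s^2}{3N}+\left(2+\frac{4.3}{\mu\beta}\right)\frac1{N^2}. \tag{4}
$$

The full inequality, valid for all $N\ge200$ and $s\le1/2$, is given in Eqs. (11)–(13). The three terms come from timing jitter, residual number fluctuations and radiative decay into the drive line. The last of these appears because a weaker flash requires a more strongly coupled qubit. The factor $\mu\le1$ is the efficiency of the filter. A four-path delay line gives $\mu\simeq0.2$, and lossless networks can approach $\mu=1$.

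Our second result is that this dependence on $N$ cannot be improved without a separate phase reference in the cryostat. For any optical waveform, any passive filter after the same resonator, and any further processing that has no phase reference of its own,

$$
\epsilon\ge\frac{V}{3(1+2V)},\qquad V=\frac{s^2}{N}+\frac{1}{4\beta N(N+1)}. \tag{5}
$$

The bound also holds for sub-Poissonian light. At fixed $\beta$ and $\mu$, Eqs. (4) and (5) agree up to a constant factor. Their jitter terms agree including the coefficient, while their $1/N^2$ coefficients differ.

In Table 1 we evaluate the full bounds. We take $\omega/2\pi=6$ GHz and $Z=10$ kΩ, the high impedance considered in Ref. [1], which gives $C=2.65$ fF and $\beta=1.22$. Waveguide photodiodes with capacitance near 1 fF exist at room temperature [14]. We assume $\sigma=3$ ps, and also show less favorable values of $C$ and $\sigma$.

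**Table 1. Mean number of photoelectrons per $\pi/2$ gate.** The first two rows neglect jitter and radiative decay, which favors them. The flash rows include both and are sufficient values. The last row gives necessary values.

| Link | $\epsilon=10^{-4}$ | $\epsilon=10^{-5}$ | $\epsilon=10^{-6}$ |
|---|---|---|---|
| Sinusoidal modulation [1] | 16,400 | 164,000 | 1,640,000 |
| Ideal pulse train [2,8] | 4,110 | 41,100 | 411,000 |
| **Flash, four-path filter** | **480** | **1,650** | **7,100** |
| Same, with $C=10$ fF | 870 | 2,900 | 10,800 |
| Same, with $\sigma=10$ ps | 800 | 5,300 | 48,100 |
| Flash, lossless filter | 270 | 1,010 | 5,400 |
| Lower bound, Eq. (5) | 54 | 440 | 4,270 |

To gain the same factor of 25 at $\epsilon=10^{-5}$ by squeezing the pulse train would take 14 dB of detected squeezing. That requires a total optical and detection efficiency of at least 96%.

We next consider the heat load, keeping the line coupling ($1/\Gamma=1$ ms) and mean Rabi frequency (20 MHz) at the values used for scaling in Ref. [1]. The four-path link then uses about 970 photoelectrons, or 0.16 fJ, for an error below $2.6\times10^{-5}$. The same error costs 3.0 fJ with an ideal pulse train and 12 fJ with sinusoidal modulation. At $10^5$ gates per second per qubit, a 20 µW budget supports $1.1\times10^6$ drive lines, compared with $6.6\times10^4$ and $1.7\times10^4$. As in Ref. [1], this count leaves out readout and flux control.

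These figures are predictions of a model, and we report no experiment or simulation. Three limitations apply:

- **Gate time.** The composite pulse is 4.6 times longer at equal Rabi rate. If intrinsic relaxation is included and total errors are matched, the 19-fold energy advantage in the example above becomes about 12 for $T_1=1$ ms and 2.5 for $T_1=100$ µs.
- **Higher levels.** The constants are for a two-level qubit, as in the noise analyses of Refs. [1,2]. The abrupt edges of the four-path waveform would cause leakage in a transmon. We prove that a suitable filter retains the scaling of Eq. (4) with leakage included, but we do not compute its constants.
- **Hardware.** The photodiode must combine low capacitance, loss and jitter at millikelvin temperature, and remain linear over a swing of about 60 mV. The example also needs on-chip delays in steps of 19 ns.

In conclusion, the $1/N$ error of a photonic link arises because different parts of a control pulse are carried by different photons. A linear receiver with memory removes this independence. The light needed per gate is then set by the capacitance and timing jitter of the detector, both of which can be engineered.

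## Methods

### Primer on the link model

*Photodetection.* We treat the photodiode as a linear current source in parallel with $C$. The charge on the resonator is $\sqrt{\hbar\omega C/2}\,(\hat a+\hat a^\dagger)$, so adding a charge $e$ displaces $\hat a$ by $\sqrt\beta$. In the rotating frame, a photoelectron at time $t_j$ gives the displacement $\sqrt\beta\,\mathrm e^{i\omega t_j}$. We write $\omega t_j=\omega t_j^0+\xi_j$, where $t_j^0$ is set by the light and the $\xi_j$ are independent centered Gaussian variables of variance $s^2$.

We use the rotating-wave approximation, and accordingly neglect the change of envelopes over the jitter time $\sigma<1/\omega$. Given the photoelectron record, a linear network at zero temperature delivers a coherent state of amplitude

$$
\mathcal E(t)=\sqrt\beta\sum_{j=1}^n \mathrm e^{i(\omega t_j^0+\xi_j)}\,g(t-t_j^0),\qquad \int|g|^2dt\le1. \tag{6}
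$$

Here $|\mathcal E|^2$ is the photon flux, and the inequality expresses passivity. A flash has all $t_j^0=0$, which gives Eq. (3). Its mean amplitude is $\langle A\rangle=Nq$, with $q=\mathrm e^{-s^2/2}$.

*Qubit dynamics.* Waves leaving the qubit are absorbed in a cold load. The qubit then obeys

$$
\dot\rho=-i\sqrt\Gamma\,[\mathcal E\sigma_++\mathcal E^*\sigma_-,\rho]+\Gamma\left(\sigma_-\rho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\rho\}\right), \tag{7}
$$

and the Rabi rate is $2\sqrt\Gamma|\mathcal E|$.

*Gate error.* We denote the entanglement infidelity by $f$. The error averaged over input states is $\epsilon=2f/3$. A unitary $U$ with target $U_0$ has $f=1-|\mathrm{tr}(U_0^\dagger U)/2|^2$.

*Broadband links.* If the receiver responds much faster than the qubit rotates, each photoelectron applies a small rotation $\delta$ about an equatorial axis. These kicks are independent. To leading order they accumulate a mean-square error angle $N\delta^2$ for any waveform, giving $\epsilon\simeq N\delta^2/6$.

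The mean rotation is $N\delta/2$ for full-depth sinusoidal modulation. It takes its largest value, $N\delta$, for a synchronized pulse train. Setting it to $\pi/2$ gives Eq. (1). The pulse-train value is the limit $(\pi/2)^2/N$ of Ref. [2], rescaled from a $\pi$ to a $\pi/2$ rotation and averaged over input states.

### Response of the composite pulse

Let $g$ consist of three consecutive segments in $[0,T]$ with constant phases $0,\Delta,0$. Their envelopes are arbitrary. At the mean amplitude $A=Nq$ their rotation angles are $a,\pi,a$, where [9]

$$
\frac{\sin a}{a}=\frac{\sqrt2}{\pi},\qquad \cos\Delta=-\frac{\pi}{2a}.
$$

This gives $a=2.0103$, $\Delta=141.4^\circ$ and a total angle $\Theta=2a+\pi=7.1622$.

Write $A/(Nq)=y\,\mathrm e^{i\varphi}$, and first take $\varphi=0$ and neglect decay. The gate is

$$
U(y)=\mathrm e^{-iay\sigma_x/2}\,\mathrm e^{-i\pi y(\sigma_x\cos\Delta+\sigma_y\sin\Delta)/2}\,\mathrm e^{-iay\sigma_x/2}=w_0-i(w_1\sigma_x+w_2\sigma_y).
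$$

The two outer factors cancel on the $\sigma_y$ term and add on the other terms, so

$$
w_0+iw_1=\mathrm e^{iay}\left(\cos\frac{\pi y}2-\frac{i\pi}{2a}\sin\frac{\pi y}2\right),\qquad w_2=\sin\Delta\,\sin\frac{\pi y}{2}. \tag{8}
$$

At $y=1$ we have $w_0=1/\sqrt2$. The target $U_0=U(1)$ is therefore a $\pi/2$ rotation about an equatorial axis.

Differentiating Eq. (8) gives

$$
(w_0+iw_1)'=\frac{i}{a}\left(a^2-\frac{\pi^2}4\right)\mathrm e^{iay}\cos\frac{\pi y}{2},\qquad w_2'=\frac\pi2\sin\Delta\cos\frac{\pi y}2 .
$$

The unit vector $\mathbf w=(w_0,w_1,w_2)$ thus has speed $|\mathbf w'|=\sqrt{a^2-\pi^2/4}\,|\cos(\pi y/2)|$. Put $x=y-1$, use $|\cos(\pi y/2)|\le\pi|x|/2$, and integrate. For every $y$,

$$
|\mathbf w(y)-\mathbf w(1)|^2\le\frac{\pi^2}{16}\left(a^2-\frac{\pi^2}{4}\right)x^4\le0.971\,x^4. \tag{9}
$$

A nonzero $\varphi$ multiplies $p=w_1+iw_2$ by $\mathrm e^{i\varphi}$. The infidelity between two gates with unit vectors $\mathbf w$ and $\tilde{\mathbf w}$ is $1-(\mathbf w\cdot\tilde{\mathbf w})^2\le|\mathbf w-\tilde{\mathbf w}|^2$. At given $y$, the phases $\pm\varphi$ are equally likely. Averaging over the two signs and using $|p(1)|=1/\sqrt2$ gives

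$$
\begin{aligned}
f&\le|\mathbf w(y)-\mathbf w(1)|^2+2(1-\cos\varphi)\,\mathrm{Re}[p(y)p(1)^*]\\
&\le0.971\,x^4+(1-\cos\varphi)(1+\sqrt2\,x^2).
\end{aligned} \tag{10}
$$

### Gate error from shot noise and radiative decay

Define the filter efficiency $\mu=(\int|g|\,dt)^2/T$, which is at most 1 by the Cauchy–Schwarz inequality. The calibration condition $\Theta=2\sqrt{\Gamma\beta}\,Nq\int|g|\,dt$ fixes the coupling:

$$
\Gamma T=\frac{\Theta^2\,\mathrm e^{s^2}}{4\mu\beta N^2}. \tag{11}
$$

We show that for $N\ge200$ and $s\le1/2$,

$$
\epsilon\le\epsilon_{\rm sn}+\frac{\Gamma T}{3}\left(1+\sqrt{\tfrac32\epsilon_{\rm sn}+\Gamma T}\right), \tag{12}
$$

where

$$
\epsilon_{\rm sn}=\frac{\sinh s^2}{3N}\left(1+\frac{28}{N}\right)+\frac{2\,\mathrm e^{2s^2}}{N^2}. \tag{13}
$$

Equation (4) is the leading form of this bound, since $\Theta^2/12<4.3$.

*Statistics of the flash.* Let $\zeta=u+iv=A/(Nq)-1$, so that $|x|\le|\zeta|$. Because $A$ is a compound Poisson sum, the joint cumulant of order $(j,k)$ of its real and imaginary parts is $N\langle\cos^j\xi\,\sin^k\xi\rangle$. It follows that

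$$
\langle v^2\rangle=\frac{\sinh s^2}{N},\qquad
\langle uv^2\rangle=\frac{N(q-q^9)}{4(Nq)^3}\ge0,
$$

$$
\langle v^2|\zeta|^2\rangle=\langle v^2\rangle\,\frac{1+N(1+2\langle\sin^2\xi\rangle)}{(Nq)^2}\le\frac{2\langle v^2\rangle}{N},
$$

$$
\langle|\zeta|^4\rangle=\frac{N+(2+q^8)N^2}{(Nq)^4}\le\frac{3.005\,\mathrm e^{2s^2}}{N^2}.
$$

The inequalities use $\langle\sin^2\xi\rangle\le s^2\le1/4$ and $N\ge200$.

We also need a tail bound. For $0\le\lambda\le1/2$,

$$
\ln\langle \mathrm e^{-\lambda(\mathrm{Re}A-Nq)}\rangle\le N(\mathrm e^\lambda-1-\lambda)\le0.6N\lambda^2 .
$$

Markov's inequality with $\lambda=q/2$ then gives $P(u<-1/2)\le\mathrm e^{-Nq^2/10}$. In the stated range this is below $0.01/N^2$.

*Shot noise.* For $u\ge-1/2$ we have

$$
1-\cos\varphi\le\tfrac12\tan^2\varphi=\frac{v^2}{2(1+u)^2},\qquad \frac1{(1+u)^2}\le\min\{4,\;1-2u+8u^2\}.
$$

Since $8+4\sqrt2<14$, the last term of Eq. (10) is at most $\tfrac12v^2(1-2u+14|\zeta|^2)$. This polynomial is nonnegative everywhere, so its average may be extended to all outcomes. For $u<-1/2$ we use $f\le1$. The mean infidelity without decay therefore satisfies

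$$
\langle f\rangle\le\frac{0.971\times3.005\,\mathrm e^{2s^2}+0.01}{N^2}+\frac{\sinh s^2}{2N}\left(1+\frac{28}N\right)\le\tfrac32\epsilon_{\rm sn}. \tag{14}
$$

*Radiative decay.* Fix $A$, maximally entangle the qubit with a reference, and work in the interaction picture of the drive. The jump operator becomes $\sqrt\Gamma L(t)$, where $L^\dagger L$ is a rank-one projector on the qubit. The desired final state becomes a fixed maximally entangled vector $|\Psi\rangle$.

Let $f(t)=1-\langle\Psi|\rho(t)|\Psi\rangle$. Then $f(0)$ is the infidelity without decay and $f(T)$ is the full infidelity. Maximal entanglement gives $L^\dagger L|\Psi\rangle=(|\Psi\rangle+|\Psi_\perp\rangle)/2$, with $|\Psi_\perp\rangle$ a unit vector orthogonal to $|\Psi\rangle$. We drop the jump term, which can only lower $f$, and use $|\langle\Psi_\perp|\rho|\Psi\rangle|\le\sqrt f$:

$$
\dot f\le\Gamma\,\mathrm{Re}\langle\Psi|L^\dagger L\rho|\Psi\rangle\le\frac\Gamma2\left(1+\sqrt f\right).
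$$

In particular $f(t)\le f(0)+\Gamma T$. Substituting this back and integrating gives

$$
f(T)\le f(0)+\frac{\Gamma T}2\left(1+\sqrt{f(0)+\Gamma T}\right).
$$

Averaging over $A$, with Eq. (14) and the concavity of the square root, proves Eq. (12).

### Filter design

*Four-path filter.* Let the resonator ring down into a matched line, emitting $\sqrt{2\gamma}\,\mathrm e^{-\gamma t}$. Split this wave into four paths with delays $k\tau$ for $k=0,\dots,3$, power fractions $|c_k|$ and phases $\arg c_k$. Recombine the paths in an identical splitter whose unused ports end in cold loads. Path $k$ then has transmission $c_k$, and the only constraint is $\sum|c_k|=1$.

Each path is chosen to cancel the tail left by the earlier ones, as in the delay-line clipping used in nuclear electronics [15]. With $r=\mathrm e^{-\gamma\tau}$, set

$$
(b_0,b_1,b_2)=\frac{(a,\;\pi \mathrm e^{i\Delta},\;a)}{S},\qquad b_{-1}=b_3=0,\qquad c_k=b_k-rb_{k-1}.
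$$

The constraint fixes

$$
S=a(1+r)+\sqrt{\pi^2(1+r)+r^2a^2}+\sqrt{a^2+\pi^2r(1+r)} .
$$

The sum over paths telescopes. For $k\tau<t<(k+1)\tau$ it gives $g(t)=b_k\sqrt{2\gamma}\,\mathrm e^{-\gamma(t-k\tau)}$, and after $T=3\tau$ it vanishes exactly. This is the required sequence, with efficiency

$$
\mu=\frac{\Theta^2}{S^2}\,\frac{2(1-r)^2}{3\gamma\tau}.
$$

Choosing $\gamma\tau=2$ gives $S=7.998$ and $\mu=0.1998$. Any additional power loss multiplies $\mu$ by the corresponding transmission.

*Termination.* Equation (7) requires that waves leaving the qubit do not return. Table 1 assumes an ideal isolator. A reciprocal alternative is to connect the photodiode resonator and an identical unlit resonator to a quadrature hybrid. Returning waves then leave through its terminated port. This halves $\mu$ and raises the required $N$ by at most about $\sqrt2$.

*Lossless limit.* Consider $K$ identical resonators in cascade, each with amplitude decay rate $\gamma$. Excited one at a time, they emit the orthonormal Laguerre functions $\sqrt{2\gamma}L_k(2\gamma t)\mathrm e^{-\gamma t}$ with $k<K$, up to signs. Any normalized function $P(t)\mathrm e^{-\gamma t}$, with $P$ a polynomial of degree below $K$, is therefore emitted by one normalized superposition of the modes.

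A unitary change of basis makes this superposition the first mode, which we identify with the photodiode resonator. The new network still has Hermitian couplings and a single output, so it is passive and lossless. It may require nonreciprocal couplings.

Functions $P(t)\mathrm e^{-\gamma t}$ are dense in $L^2(\mathrm e^{\gamma t}dt)$, whose norm controls both the $L^2$ and $L^1$ norms. The gate is continuous in the $L^1$ norm of the drive. The flat-envelope sequence, which has $\mu=1$, can thus be approached arbitrarily closely.

### Lower bound on the gate error

The argument is of Wigner–Araki–Yanase type. It follows Ozawa's use of an error operator [16] and its application to field phase noise [17]. Related Fisher-information bounds appear in Refs. [18,19]. We use the following standard properties of the quantum Fisher information $F$ [20]:

- It adds over product states and does not increase when a subsystem is discarded.
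- For any fixed observable $D$, it satisfies $|\partial_\varphi\langle D\rangle|^2\le F\langle D^2\rangle$.

*Phase information in the drive.* Allow any distribution of $n$ and of the times $t_j^0$ with $\langle n\rangle=N$ and $\langle n^2\rangle\le N(N+1)$. Let $\varrho_\varphi$ be the field state of Eq. (6), averaged over records and shifted in phase by $\varphi$.

We can produce this shift by moving the mean of every $\xi_j$ by $\lambda\varphi$ and rotating the resulting coherent state by $(1-\lambda)\varphi$. If the classical record is kept, the Fisher information is the sum of a classical and a quantum part. The Gaussian variables contribute $\lambda^2N/s^2$. The coherent state contributes $4(1-\lambda)^2$ times its mean photon number, and $\int|\mathcal E|^2dt\le\beta n^2$ by the triangle inequality. Discarding the record gives

$$
F(\varrho_\varphi)\le\lambda^2\frac N{s^2}+4(1-\lambda)^2\beta N(N+1).
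$$

Minimizing over $\lambda$ gives $F\le1/V$.

*From phase information to error.* Let $\Lambda$ be the channel from qubit and field to the output qubit. The absence of another phase reference means that

$$
\Lambda(Z_\varphi\rho Z_\varphi^\dagger\otimes\varrho_\varphi)=Z_\varphi\,\Lambda(\rho\otimes\varrho_0)\,Z_\varphi^\dagger,\qquad Z_\varphi=\mathrm e^{-i\varphi\sigma_z/2}.
$$

Take the target to be a $\pi/2$ rotation about $\hat x$. It sends $\mathbf m=(\hat z+\hat y)/\sqrt2$ to $\mathbf m'=(\hat z-\hat y)/\sqrt2$. Let $R$ be the Bloch matrix of the actual gate followed by the inverse of the target.

For any unit vector $\mathbf n$ we have $\mathbf n\cdot R\mathbf n\ge1-2f$. To see this, twirl the channel over the Pauli operators of a frame containing $\mathbf n$. Neither side changes, and the inequality is immediate for a Pauli channel.

Define $D=\Lambda^\dagger(\mathbf m'\cdot\boldsymbol\sigma)-\mathbf m\cdot\boldsymbol\sigma$. Consider the two inputs $(1\pm\sigma_x)/2$, with output Bloch vectors $\mathbf r_\pm$. Rotating the input and the field together gives, at $\varphi=0$,

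$$
|\partial_\varphi\langle D\rangle_\pm|=|\mathbf m'\cdot(\hat z\times\mathbf r_\pm)\mp\mathbf m\cdot\hat y|=\frac{1\pm\hat x\cdot\mathbf r_\pm}{\sqrt2}.
$$

The average over the two inputs is $(1+R_{xx})/\sqrt2\ge\sqrt2(1-f)$.

The two inputs average to the maximally mixed state, and $\|\Lambda^\dagger(\mathbf m'\cdot\boldsymbol\sigma)\|\le1$. The average of $\langle D^2\rangle_\pm$ is therefore at most $2-2\,\mathbf m\cdot R\mathbf m\le4f$. Each qubit input carries Fisher information 1, so

$$
2(1-f)^2\le4f(F+1).
$$

Since $(1-f)^2\ge1-2f$, we obtain $f\ge1/[2(F+2)]$. With $F\le1/V$ and $\epsilon=2f/3$, this proves Eq. (5).

### Higher levels of a transmon

Model the transmon as a ladder of $d$ levels with lowering operator $\hat b$. In the rotating frame its Hamiltonian $H_0$, taken to be traceless, has level spacings $-k\alpha$ for $k=0,\dots,d-2$, where $\alpha\ne0$ is the anharmonicity. We show that some finite waveform gives the target gate, with no leakage and with $\partial_yU=0$ at $y=1$. The method is that of ensemble control [21].

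Write $y=1+x$ and set $x^2=0$. The propagator and its first derivative then evolve on the connected group with Lie algebra $\mathfrak{su}(d)+x\,\mathfrak{su}(d)$. The drift is $H_0$, and the controls are $(1+x)$ times the two quadratures of $\hat b$.

Let $X_k$ and $Y_k$ be the Pauli operators of transition $k$. The map $[H_0,[H_0,\cdot\,]]$ multiplies them by $(k\alpha)^2$. These values are distinct, so polynomials in this map isolate $(1+x)X_k$ and $(1+x)Y_k$. Double commutators of these give $(1+3x)X_k$ and $(1+3x)Y_k$. Linear combinations then give $X_k$, $Y_k$, $xX_k$ and $xY_k$, which generate the whole algebra.

A right-invariant system on a connected Lie group is exactly controllable by piecewise-constant controls under two conditions [22]. Its drift and controls must generate the Lie algebra, and its free evolution must return arbitrarily close to the identity at arbitrarily late times. We have just shown the first. The second holds because $\mathrm e^{-iH_0t}$ lies in a compact subgroup. The required waveform therefore exists, and the lossless construction above realizes it to any accuracy.

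Let $B$ be the time integral of the norm of its drive Hamiltonian. Duhamel's formula gives $\|\partial_y^2U\|\le B^2$, so $\|U(y)-U(1)\|\le B^2(y-1)^2/2$ for every $y$. This replaces Eq. (9). A common phase acts by conjugation with $\exp(i\varphi\,\hat b^\dagger\hat b)$, and radiative decay adds an error of order $\Gamma T\propto1/(\beta N^2)$. The same moments of $A$ then give, with leakage included,

$$
\epsilon=O\!\left(\frac{s^2}{N}+\frac{1+1/\beta}{N^2}\right).
$$

This is an existence result. For a practical design, smooth segments with derivative corrections [23] are a natural starting point, because those corrections are linear in the drive and can be built into the filter.

### Heat load estimation

Following Ref. [1], we take a responsivity $\mathcal R=1$ A/W, a passive load of 3 pW per fiber and a cooling power of 20 µW, and count all of the light as heat. The energy per gate is $E=Ne/\mathcal R$. A bias voltage or a lower responsivity rescales $E$ equally for all the links compared. At gate rate $\nu$, the number of drive lines is $20\,\mu\mathrm W/(3\,\mathrm{pW}+\nu E)$.

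At a mean Rabi frequency of 20 MHz, the composite pulse lasts 57 ns, so $\Gamma T=5.7\times10^{-5}$. Equation (11) gives $N\simeq970$, and Eq. (12) gives $\epsilon<2.6\times10^{-5}$.

A plain $\pi/2$ pulse lasts 12.5 ns and has a radiative error of $4\times10^{-6}$. This leaves $2.2\times10^{-5}$ for shot noise. Equation (1) then requires $N\simeq1.9\times10^4$ for the pulse train and $N\simeq7.5\times10^4$ for sinusoidal modulation. To include intrinsic relaxation, we add $(44.5\ \mathrm{ns})/(3T_1)$, the extra error of the longer gate, to the shot-noise allowance of the plain pulse.

## References

1. F. Lecocq, F. Quinlan, K. Cicak, J. Aumentado, S. A. Diddams and J. D. Teufel, Nature **591**, 575 (2021); arXiv:2009.01167.
2. K. K. S. Multani, W. Jiang, E. A. Nanni and A. H. Safavi-Naeini, arXiv:2406.14501.
3. S. Krinner *et al.*, EPJ Quantum Technol. **6**, 2 (2019).
4. V. Monarkha *et al.*, arXiv:2603.18780.
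5. Y.-H. Li *et al.*, arXiv:2608.19602.
6. S. Shresthamali *et al.*, arXiv:2608.00990.
7. F. Quinlan *et al.*, Nat. Photon. **7**, 290 (2013).
8. T. Nakamura *et al.*, Optica Quantum **3**, 221 (2025); arXiv:2501.00545.
9. H. K. Cummins, G. Llewellyn and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).
10. C. Kabytayev *et al.*, Phys. Rev. A **90**, 012316 (2014).
11. W. C. Campbell *et al.*, Phys. Rev. Lett. **105**, 090502 (2010).
12. Z. Bao *et al.*, arXiv:2407.11775.
13. D. C. McKay *et al.*, Phys. Rev. A **96**, 022330 (2017).
14. D. A. B. Miller, J. Lightwave Technol. **35**, 346 (2017); arXiv:1609.05510.
15. G. F. Knoll, *Radiation Detection and Measurement*, 4th ed. (Wiley, 2010).
16. M. Ozawa, Phys. Rev. Lett. **89**, 057902 (2002).
17. J. Gea-Banacloche and M. Ozawa, arXiv:quant-ph/0507251.
18. H. Tajima, N. Shiraishi and K. Saito, Phys. Rev. Research **2**, 043374 (2020).
19. R. Castellano *et al.*, arXiv:2506.11855.
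20. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994); G. Tóth and I. Apellaniz, J. Phys. A **47**, 424006 (2014).
21. J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).
22. V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).
23. F. Motzoi, J. M. Gambetta, P. Rebentrost and F. K. Wilhelm, Phys. Rev. Lett. **103**, 110501 (2009).
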